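# Tight Bounds on the Stopping Redundancy of MDS Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*—Let $\mathcal C$ be a maximum distance separable (MDS) code with length $n$, dimension $k$ and minimum distance $d\ge 3$. We prove that its stopping redundancy $\rho(\mathcal C)$ equals the single-exclusion number $\Gamma(n,d-2)$. This settles a conjecture of Han and Siegel, as well as the conjecture of Schwartz and Vardy that $\rho(\mathcal C)$ depends only on $n$ and $d$. We then show that, for all parameters, $\rho(\mathcal C)$ is at most $1+40/(k+2)$ times the Turán number $T(n,d-1,d-2)$, and that the order $1/k$ is best possible. For fixed $k\ge2$ and all sufficiently large $n$, we obtain the exact value $\rho(\mathcal C)=\lceil\frac{2}{2k+1}\binom nk\rceil$. For fixed $d$, we show that $\rho(\mathcal C)=T(n,d-1,d-2)(1+o(n^{-1}))$. For $d=5$ and every $n\ge6$, we show that $\rho(\mathcal C)=T(n,4,3)$.

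## I. INTRODUCTION

Iterative erasure decoding with a parity-check matrix $H$ fails exactly when the erased positions contain a nonempty *stopping set*, that is, a set of columns on which no row of $H$ has weight one. The least size $s(H)$ of such a set is at most the minimum distance $d$ of the code, and equality can be reached by allowing dependent rows. Schwartz and Vardy [1] defined the *stopping redundancy* $\rho(\mathcal C)$ as the least number of rows in a parity-check matrix for $\mathcal C$ with $s(H)=d$.

For MDS codes, this quantity is tied to two extremal problems. The *Turán number* $T(n,r+1,r)$ is the least number of $r$-subsets of an $n$-set, called *blocks*, such that every $(r+1)$-subset contains a block. Say that a block $\beta$ *covers* a set $X$ if $|X\setminus\beta|=1$. The *single-exclusion number* $\Gamma(n,r)$ is the least number of blocks needed to cover every nonempty set of size at most $r+1$. By [1] and [2], an $[n,k,d]$ MDS code satisfies

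$$T(n,d-1,d-2)\le\rho(\mathcal C)\le\Gamma(n,d-2).\tag{1}$$

Schwartz and Vardy conjectured that $\rho(\mathcal C)$ is a function of $n$ and $d$. Han and Siegel [2, Conjecture 12] conjectured more precisely that the second inequality in (1) is an equality.

Write $T=T(n,d-1,d-2)$. The main results of [2] are that $\rho(\mathcal C)/T$ is $1+O(n^{-1})$ for fixed $d$, and at most $3+O(n^{-1})$ for fixed $k$. Han, Siegel and Roth [3] improved the latter to $(1+o(1))(k+1)/k$ for all $k=o(\sqrt n)$, and showed that the ratio tends to $1$ if $d=o(\sqrt n)$. They also verified $\rho(\mathcal C)=\Gamma(n,d-2)$ for $d\le5$. Bérczi, Boros and Makino [4] studied the same combinatorial problem as that of representing a uniform matroid by few circuits. They proved a lower bound of $\binom nk/(k+\frac12)$ and matched it asymptotically for $k=2$. The Turán number itself is now known up to a constant factor, by work of Pikhurko [5]. The constant was improved by Gao, Kuang, Pikhurko and Wang [6], who proved $T\le\frac4d\binom n{d-2}$.

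In this paper, we prove both conjectures and sharpen the comparison with $T$ throughout the range of parameters.

In Section II, we show by a short exchange argument that $\rho(\mathcal C)=\Gamma(n,d-2)$ for every MDS code.

In Section III, we prove that $\rho(\mathcal C)\le(1+\frac{40}{k+2})T$. Thus $\rho(\mathcal C)$ is asymptotic to $T$ whenever $k\to\infty$, with no restriction on the rate. This includes codes of constant rate, which the asymptotic equalities of [2], [3] do not reach.

In Section IV, we consider fixed $d$. We reduce the relative error from $O(n^{-1})$ to $o(n^{-1})$, and remove it for $d=5$.

In Section V, we determine $\rho(\mathcal C)$ exactly for every fixed $k$ and all large $n$. The proof uses a hypergraph decomposition theorem of Keevash [7], [8]. The result shows that the bound of Section III has the right order in $k$.

Section VI lists what remains open.

## II. THE SINGLE-EXCLUSION NUMBER

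Throughout, $\mathcal C$ is a linear $[n,k,d]$ MDS code with $k\ge1$ and $d=n-k+1\ge3$. We write $[n]=\{1,\ldots,n\}$, and $A+x$ for $A\cup\{x\}$. It will usually be convenient to work with complements of blocks.

**Definition 1** Let $\mathcal B$ be a family of sets, called *checks*. A set $Y$ is *closed* under $\mathcal B$ if no $B\in\mathcal B$ satisfies $|B\setminus Y|=1$. A family of subsets of $[n]$ is *spreading* if $[n]$ is its only closed subset of $[n]$ with at least $k$ elements. □

A set is a stopping set of $H$ if and only if its complement is closed under the supports of the rows. Hence $s(H)=d$ if and only if these supports form a spreading family. Likewise, $\Gamma(n,d-2)$ is the least size of a spreading family of $(k+1)$-sets.

A *covering* is a family of $(k+1)$-subsets of $[n]$ such that every $k$-subset lies in one of them. The least size of a covering is $T$, so

$$T\ge\frac1{k+1}\binom nk.\tag{2}$$

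**Lemma 1** *Let $\mathcal B$ be spreading, and let $B\in\mathcal B$ have at least $k+2$ elements. Then $B$ can be replaced by one of its $(k+1)$-subsets so that the family remains spreading.*

*Proof:* Let $\mathcal Y$ consist of the proper subsets of $[n]$ that have at least $k$ elements and are closed under $\mathcal B\setminus\{B\}$. No $Y\in\mathcal Y$ is closed under $\mathcal B$. Hence $B\setminus Y$ is a single element $b_Y$.

Suppose that $b_Y\ne b_{Y'}$ for some $Y,Y'\in\mathcal Y$. An intersection of closed sets is closed, so $Y\cap Y'$ is closed under $\mathcal B\setminus\{B\}$. It misses exactly two elements of $B$. It is therefore closed under $\mathcal B$, and has at least $|B|-2\ge k$ elements. This is a contradiction.

Thus there is $b\in B$ with $b_Y=b$ for all $Y\in\mathcal Y$. Let $B'$ be a $(k+1)$-subset of $B$ containing $b$. Then $B'\setminus Y=\{b\}$ for every $Y\in\mathcal Y$, so replacing $B$ by $B'$ gives a spreading family. ∎

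**Theorem 2** *For every MDS code $\mathcal C$ with length $n$ and minimum distance $d\ge3$,*

$$\rho(\mathcal C)=\Gamma(n,d-2).\tag{3}$$

*Proof:* Take a parity-check matrix with $\rho(\mathcal C)$ rows and $s(H)=d$. The dual code has minimum distance $k+1$, so the supports of the nonzero rows form a spreading family of sets of size at least $k+1$. Repeated use of Lemma 1 gives a spreading family of at most $\rho(\mathcal C)$ sets of size exactly $k+1$. Hence $\Gamma(n,d-2)\le\rho(\mathcal C)$. The reverse inequality is in (1). ∎

## III. A BOUND FOR ALL PARAMETERS

The *Johnson graph* $J(n,r)$ has the $r$-subsets of $[n]$ as vertices. Two of them are adjacent if they share $r-1$ elements. Let $\gamma(n,r)$ be its domination number: the least size of a family such that every vertex belongs to the family or is adjacent to a member of it.

The following lemma uses a merging step familiar from the study of connected coverings (cf. [9]).

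**Lemma 3** *We have $\Gamma(n,d-2)\le T+2\gamma(n,k+1)-1$.*

*Proof:* Let $\mathcal B$ be the union of a smallest covering and a smallest dominating set $\mathcal D$ of $J(n,k+1)$. Declare two $k$-sets equivalent if they lie in a common check, and take the transitive closure. A closed set that contains a $k$-set contains every equivalent $k$-set. So a family with only one equivalence class is spreading.

Every $k$-set lies in a check of the covering, and that check shares a $k$-set with a member of $\mathcal D$. Hence there are at most $|\mathcal D|$ classes. As long as there are two or more, the connectedness of $J(n,k)$ provides adjacent $k$-sets in different classes. Adding their union as a check reduces the number of classes. At most $|\mathcal D|-1$ additions are needed. ∎

We now determine $\gamma(n,r)$ up to a constant factor. The idea of comparing the two halves of a set in a random order is adapted from the construction of Turán systems in [6].

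**Lemma 4** *For $1\le r\le n-1$, let*

$$U=\frac{\binom nr}{(r+1)(n-r+1)}=\frac{\binom{n+2}{r+1}}{(n+1)(n+2)}.$$

*Then $U\le\gamma(n,r)\le20U$.*

*Proof:* The lower bound holds because every vertex has degree $r(n-r)$. For the upper bound, we may assume $r\le n/2$ by taking complements.

Extending each $(r-1)$-set to an $r$-set gives a dominating set of size at most $\binom n{r-1}=r(r+1)U$. This suffices for $r\le4$, so let $r\ge5$.

Partition $[n]$ into $N_1,N_2$, of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. First, dominate the $r$-sets that lie within one part by extending every $(r-1)$-set that lies within one part. A random $(r-1)$-set lies within one part with probability at most $2^{2-r}$. So this uses at most $r(r+1)2^{2-r}U<4U$ sets.

Call the remaining $r$-sets *split*. For a split set $X$, each $X_i=X\cap N_i$ is a nonempty proper subset of $N_i$. Let $\nu(X_i)$ consist of $X_i$ and all sets obtained from it by exchanging one element for an element of $N_i\setminus X_i$.

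Choose a uniformly random total order on the collection of all nonempty subsets of $N_1$ and of $N_2$. Select a split set $X$ if $X_1$ precedes every member of $\nu(X_2)$, or if $X_2$ precedes every member of $\nu(X_1)$.

The selected sets dominate all split sets. Indeed, given $X$, let $A$ be the first member of $\nu(X_1)\cup\nu(X_2)$, say $A\in\nu(X_1)$. Then $A\cup X_2$ is selected, and it is equal or adjacent to $X$.

With $j_i=|X_i|$, the probability that $X$ is selected is at most

$$\sum_{i=1}^2\frac1{j_i(n_i-j_i)+2}\le\sum_{i=1}^2\frac2{(j_i+1)(n_i-j_i+1)},\tag{4}$$

since $(a+1)(b+1)\le2ab+2$ for $a,b\ge1$. By Vandermonde's identity,

$$\sum_{j=0}^{r}\frac{\binom{n_i}j\binom{n-n_i}{r-j}}{(j+1)(n_i-j+1)}
=\sum_{j=0}^{r}\frac{\binom{n_i+2}{j+1}\binom{n-n_i}{r-j}}{(n_i+1)(n_i+2)}
\le\frac{\binom{n+2}{r+1}}{(n_i+1)(n_i+2)}\le4U.\tag{5}$$

By (4) and (5), the expected number of selected sets is at most $16U$. Some order achieves this bound. ∎

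**Theorem 5** *For every $[n,k,d]$ MDS code $\mathcal C$ with $d\ge3$,*

$$T\le\rho(\mathcal C)\le T+\frac{40\binom nk}{(k+1)(k+2)}\le\left(1+\frac{40}{k+2}\right)T.\tag{6}$$

*Proof:* For $r=k+1$, the quantity $U$ of Lemma 4 equals $\binom nk/((k+1)(k+2))$. Now combine (1), (2), Lemma 3 and Lemma 4. ∎

*Remark* Since $k+2=n-d+3$, Theorem 5 recovers the estimate $1+O(n^{-1})$ of [2], with an absolute constant, simultaneously for all codes whose rate is bounded away from zero. □

## IV. FIXED MINIMUM DISTANCE

For $d=3$, and for $d=4$ and $n\ge6$, it is known that $\rho(\mathcal C)=T$ [2]. For larger $d$, we return to the language of blocks and show that a Turán system leaves very few sets uncovered.

We use the hypergraph removal lemma [10]–[12] in the following form. For fixed $r\ge3$, if an $(r-1)$-uniform hypergraph on $n$ vertices has $o(n^r)$ cliques on $r$ vertices, then all of these cliques can be destroyed by deleting $o(n^{r-1})$ edges.

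**Theorem 6** *For fixed $d\ge5$, as $n\to\infty$,*

$$\rho(\mathcal C)=T+o(n^{d-3})=T\,(1+o(n^{-1})).\tag{7}$$

*Proof:* Let $r=d-2$ and $n>2r$, and let $\mathcal T$ be a smallest Turán $(n,r+1,r)$-system. It covers all $(r+1)$-sets.

To cover the sets of size at most $r-1$, add the $O(n^{r-2})$ blocks that have at least two elements in $[r+1]$. Given $X$ with $1\le|X|\le r-1$, we obtain such a block covering $X$ by dropping one element of $X$ and adjoining $r+1-|X|$ elements of $[r+1]\setminus X$.

Let $\mathcal I$ be the family of $r$-sets not covered by $\mathcal T$. If $X\in\mathcal I$, then no block of $\mathcal T$ meets $X$ in exactly $r-1$ elements. Since $X+w$ contains a block for $w\notin X$, the set $X$ is itself a block. It is the only block of $\mathcal T$ containing any given $(r-1)$-subset of $X$.

Let $F$ be the hypergraph whose edges are the $(r-1)$-subsets of members of $\mathcal I$. The members of $\mathcal I$ span edge-disjoint cliques in $F$. We claim that $F$ has no other cliques on $r$ vertices.

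Suppose $X\notin\mathcal I$ spans such a clique. Each $(r-1)$-subset of $X$ lies in exactly one block of $\mathcal T$, and that block belongs to $\mathcal I$. Hence $X$ is not a block, and at most $r$ blocks meet $X$ in $r-1$ elements. But each of the $n-r>r$ sets $X+w$ must contain a different such block. This proves the claim.

Thus $F$ has $|\mathcal I|\le\binom n{r-1}=o(n^r)$ cliques on $r$ vertices. They are edge-disjoint, so the removal lemma gives $|\mathcal I|=o(n^{r-1})$. One more block for each member of $\mathcal I$ completes a single-exclusion system. The result follows from (1) and $T=\Theta(n^{d-2})$. ∎

For $d=5$, it was shown in [2, Theorem 18] that $\rho(\mathcal C)\le T(n,4,3)+1$ for all $n$, and that $\rho(\mathcal C)=T(n,4,3)$ for $6\le n\le53$. We extend the equality to all larger $n$ by combining the count used there with the standard vertex-copying argument.

**Theorem 7** *If $d=5$ and $n\ge6$, then $\rho(\mathcal C)=T(n,4,3)$.*

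*Proof:* By the result just quoted, we may assume $n\ge22$. Let $\mathcal T$ be a smallest Turán $(n,4,3)$-system. It is well known that $|\mathcal T|\le\frac49\binom n3$ (see [2, Section III]). We show that $\mathcal T$ covers all sets of size $1$, $2$ and $3$.

Let $\deg(v)$ be the number of blocks containing $v$. Given $u\ne v$, delete all blocks containing $v$. Then add $\{v,a,b\}$ for every remaining block $\{u,a,b\}$, and add all triples containing both $u$ and $v$. The result is again a Turán system, so $\deg(v)\le\deg(u)+n-2$. Taking $u$ of least degree gives

$$\deg(v)\le\tfrac29(n-1)(n-2)+n-2\quad\text{for all }v.\tag{8}$$

An uncovered $1$-set would lie in every block, which is impossible. If a $2$-set $\{a,b\}$ is uncovered, then the $4$-sets containing $a$ but not $b$ force every triple outside $\{a,b\}$ to be a block. This is impossible because $\binom{n-2}3>\frac49\binom n3$.

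Finally, suppose that a $3$-set $X$ is uncovered. Then $X$ is a block, and no block meets $X$ in exactly two elements. For each pair $\{w,w'\}$ outside $X$, at least two of the three triples $\{x,w,w'\}$ with $x\in X$ are blocks, since otherwise some $4$-set would contain no block. Hence some $x\in X$ has degree at least $1+\frac13(n-3)(n-4)$. This exceeds the right-hand side of (8) by $(n^2-24n+59)/9$, which is positive for $n\ge22$. ∎

## V. FIXED DIMENSION

For $k=1$, it is known that $\Gamma(n,n-2)=n-1$ [2]. In this section, $k\ge2$ is fixed, and implied constants may depend on $k$.

**Theorem 8** *For every $k\ge2$ there is $n_0(k)$ such that every MDS code $\mathcal C$ with dimension $k$ and length $n\ge n_0(k)$ satisfies*

$$\rho(\mathcal C)=\left\lceil\frac2{2k+1}\binom nk\right\rceil.\tag{9}$$

The lower bound follows from Theorem 2 and [4, Theorem 20], whose short proof we recall. In a spreading family of $(k+1)$-sets, every $k$-set lies in a check. No check is a closed set, so every check shares a $k$-set with another. If each $k$-set divides one unit evenly among the checks containing it, then each check receives at most $k+\frac12$. Hence there are at least $\binom nk/(k+\frac12)$ checks.

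To attain this bound, we partition almost all $k$-sets among pairs of overlapping checks. The difficulty is that an arbitrary partition may have proper closed subsets. We will use two colors to impose a counting condition that no such subset can satisfy.

### A. Colored decompositions

A *$k$-graph* is a family of $k$-sets, called *edges*. Points will be colored red or blue. In $[n]$, we color $\lfloor n/2\rfloor$ points red and the others blue. A set with $a$ red and $b$ blue points has *type* $(a,b)$.

The *degree vector* of a set $f$ in a $k$-graph $G$ is the vector in $\mathbb Z^{k+1}$ whose $i$-th entry, $0\le i\le k$, counts the edges of $G$ that contain $f$ and have exactly $i$ red points. If $f$ has type $(a,b)$, this vector is supported on $a\le i\le k-b$. The *profile* of $G$ is the degree vector of the empty set. The unit vectors are denoted by $\mathbf e_0,\ldots,\mathbf e_k$.

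The following is the two-part, almost complete case of a theorem of Keevash [7, Theorem 7.8], as stated in [8, Section 3]. The typicality hypothesis there holds automatically when $\varepsilon$ is small enough.

**Theorem 9 ([7], [8])** *Let $Q$ be a $k$-graph with colored points whose profile has no zero entry. There is $\varepsilon>0$ such that the following holds for all large $n$. Let $G$ be a $k$-graph on $[n]$ such that*

1. *every $(k-1)$-subset of $[n]$ lies in at most $\varepsilon n$ $k$-sets that are not edges of $G$;*
2. *for every $f\subseteq[n]$ with $|f|\le k$, the degree vector of $f$ in $G$ is an integer combination of degree vectors in $Q$ of sets having the same type as $f$.*

*Then the edges of $G$ can be partitioned into color-preserving copies of $Q$.* □

### B. Diamonds and necklaces

**Definition 2** A *diamond* consists of a $k$-set $K$, its *kernel*, and two further points $u,v$, its *tips*. Its checks are $K+u$ and $K+v$. Its edges are the $2k+1$ $k$-subsets of these checks. Its *pattern* is the word of $k+2$ colors obtained by listing the kernel in a specified order, followed by the tips. □

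The edges of a diamond are those $k$-subsets of its points that do not contain both tips. A set that is closed under the two checks and contains an edge contains all $k+2$ points.

Let $\boldsymbol\delta_w$ be the profile of a diamond with pattern $w$. As $w$ ranges over all $2^{k+2}$ patterns, each edge receives each of its colorings four times. Therefore

$$\mathbf g:=\sum_w\boldsymbol\delta_w=4(2k+1)\left(\binom k0,\ldots,\binom kk\right).\tag{10}$$

**Lemma 10**

*(a) The vectors $\boldsymbol\delta_w$ generate the group of all integer vectors whose coordinate sum is divisible by $2k+1$.*

*(b) Let $1\le a+b\le k$. The degree vectors of sets of type $(a,b)$ in colored diamonds generate all integer vectors supported on $a\le i\le k-b$.*

*Proof:* (a) Let $\mathbf c_j$ be the profile of the complete $k$-graph on $k+1$ points of which $j$ are red, and let $0\le i<k$. A kernel with $i$ red points and two red tips gives the profile $2\mathbf c_{i+1}-\mathbf e_i$. A kernel with $i+1$ red points and two blue tips gives $2\mathbf c_{i+1}-\mathbf e_{i+1}$. The differences $\mathbf e_{i+1}-\mathbf e_i$ generate all integer vectors of sum zero, and each $\boldsymbol\delta_w$ has sum $2k+1$.

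(b) Let $f$ have type $(a,b)$, and let $a\le i\le k-b$. Take a $k$-set $K\supseteq f$ with $i$ red points, and a further red point $u$. Let $\mathbf c$ be the degree vector of $f$ in the complete $k$-graph on $K+u$.

In a diamond with kernel $K$ and two red tips, the degree vector of $f$ is $2\mathbf c-\mathbf e_i$. Now take instead a diamond in which $K+u$ is a check whose tip belongs to $f$. There the degree vector of $f$ is $\mathbf c$. So $\mathbf e_i$ lies in the group generated. ∎

**Construction 1** Consider the directed graph whose vertices are the color words of length $k$, with one arc for each pattern, leading from its first $k$ letters to its last $k$ letters. This graph is strongly connected, and all indegrees and outdegrees are $4$. Fix an Euler circuit in it.

Following the circuit $t$ times produces a cyclic color word of length $2^{k+3}t$. Its positions are our points. They fall into $t$ consecutive *rounds* of $2^{k+3}$ points each. Let $D_j$ be the diamond on the consecutive points $2j,\ldots,2j+k+1$, with the last two as tips. Each pattern occurs $t$ times among the $D_j$. We call this collection of diamonds the *necklace with $t$ rounds*.

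A *site* is a set $K\cup\{x,y\}$, where $K$ is the kernel of some $D_j$, and $x,y$ are at cyclic distance greater than $k+1$ from each other and from all points of $K$. A *pendant* is a diamond whose point set is a site and whose tips both lie in $K$. □

If $t\ge6p$, we can find $p$ pairwise disjoint sites with arbitrarily prescribed colors. To do so, reserve six consecutive rounds for each site. Choose $K$ starting in the first of them, $x$ in the third, and $y$ in the fifth. In particular, we can attach $p$ pendants with any prescribed patterns on disjoint sites.

Since $k\ge2$, every $k$-subset of a site other than $K$ contains two points at distance greater than $k+1$. Such a subset is not an edge of the necklace.

**Lemma 11** *In a necklace with pendants on pairwise disjoint sites, all diamonds are edge-disjoint. A set that is closed under their checks and contains an edge contains all points.*

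*Proof:* The diamonds $D_j$ and $D_{j+1}$ share exactly $k$ points, namely the kernel of $D_{j+1}$. Since $k\ge2$, this set contains both tips of $D_j$, and so is not an edge of $D_j$. Nonconsecutive diamonds of the necklace share fewer than $k$ points. The edges of a pendant on $K\cup\{x,y\}$ differ from $K$, so they are not edges of the necklace. This proves the first claim.

A closed set containing an edge of $D_j$ contains all points of $D_j$, and hence the kernel of $D_{j+1}$. Continuing around the cycle, it contains all points. A closed set containing an edge of a pendant contains its site, and hence the kernel of some $D_j$. ∎

**Construction 2** Let $t_0=6\cdot2^{k+2}$. Let $Q_0$ be the $k$-graph formed by the edges of the necklace with $t_0$ rounds. Let $Q_1$ be a second copy of $Q_0$, together with the edges of one pendant of each pattern, placed on pairwise disjoint sites. Let $Q$ be the vertex-disjoint union of $Q_0$ and $Q_1$. □

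By (10), the profiles of $Q_0$, $Q_1$ and $Q$ are $t_0\mathbf g$, $(t_0+1)\mathbf g$ and $(2t_0+1)\mathbf g$.

**Lemma 12** *For the $k$-graph $Q$ of Construction 2, condition 2 of Theorem 9 holds whenever the profile of $G$ is an integer multiple of $(2t_0+1)\mathbf g$.*

*Proof:* For $f=\emptyset$, this is the hypothesis. Now let $f_1$ be a nonempty set of points of a pendant in $Q_1$, and let $f_0$ be the corresponding set in $Q_0$. The two sets have the same type. As the sites are disjoint, the difference of their degree vectors in $Q$ is the degree vector of $f_1$ in that pendant.

All patterns occur among the pendants. So Lemma 10(b) shows that condition 2 holds for every nonempty $f$, whatever $G$ may be. ∎

### C. Proof of Theorem 8

We will adjust the profile of the complete $k$-graph on $[n]$ by removing the image of a long necklace. The next lemma, proved in the Appendix, provides the required map.

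**Lemma 13** *Fix constants $A$ and $\Delta$, and let $n$ be sufficiently large. Let $Z$ be a colored set with $|Z|\le An^{k-1}$ and with at least $n$ points of each color. Let $\mathcal W$ be a family of $(k+2)$-subsets of $Z$, with each point in at most $\Delta$ members. Call every subset of a member of $\mathcal W$ a face. Then there is a color-preserving surjection $\phi:Z\to[n]$ such that*

1. *$\phi$ is injective on every face;*
2. *distinct faces of size $k$ have distinct images;*
3. *every $(k-1)$-subset of $[n]$ lies in the images of $O(n^{1-1/k})$ faces of size $k$.* □

*Proof of Theorem 8:* Write $\binom nk=(2k+1)M+s$ with $0\le s\le2k$. The right-hand side of (9) equals $2M+\lceil s/k\rceil$. We construct a spreading family of at most this many $(k+1)$-sets.

*Step 1: Adjusting the profile.* The complete $k$-graph on $[n]$ has profile $\mathbf v$, where

$$v_i=\binom{\lfloor n/2\rfloor}{i}\binom{\lceil n/2\rceil}{k-i}=\frac{(n/2)^k}{k!}\binom ki+O(n^{k-1}).$$

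Hence there is an integer $L$ for which $\mathbf v-s\mathbf e_k-L\mathbf g$ has entries $O(n^{k-1})$. The coordinate sum of this vector is divisible by $2k+1$. Express it in a fixed basis of the group in Lemma 10(a), and write each basis vector in terms of the $\boldsymbol\delta_w$. This gives integers $a_w=O(n^{k-1})$ with

$$\mathbf v=s\mathbf e_k+L\mathbf g+\sum_wa_w\boldsymbol\delta_w.\tag{11}$$

By (10), we may add the same integer to every $a_w$ and subtract it from $L$. So we may assume that all $a_w\ge0$.

Choose $t=O(n^{k-1})$ such that

$$t\ge n,\qquad t\ge6\Big(1+\sum_wa_w\Big),\qquad t\equiv L\pmod{2t_0+1}.$$

Take the necklace with $t$ rounds, and call its point set $Z$. On pairwise disjoint sites, attach $a_w$ pendants of pattern $w$ for each $w$, and reserve one more site $K\cup\{x,y\}$ whose points are all red.

The sets $K+x$ and $K+y$ each have $k$ subsets of size $k$ other than $K$. Choose $s$ of these as *spare edges*, taking those in $K+x$ first. The $\lceil s/k\rceil$ sets among $K+x$ and $K+y$ that contain a spare edge are the *spare checks*.

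Apply Lemma 13, with $\mathcal W$ consisting of the point sets of all the diamonds and the reserved site. Let $P$ consist of the images of all diamond edges and spare edges. These images are distinct, so $P$ has profile $t\mathbf g+\sum_wa_w\boldsymbol\delta_w+s\mathbf e_k$.

*Step 2: Decomposing the rest.* Let $G$ consist of the $k$-subsets of $[n]$ that are not in $P$. By (11), its profile is $(L-t)\mathbf g$, an integer multiple of $(2t_0+1)\mathbf g$. Lemmas 12 and 13 verify the hypotheses of Theorem 9. Hence $G$ can be partitioned into color-preserving copies of $Q$, and so into copies of $Q_0$ and $Q_1$.

Let $\mathcal B$ consist of the checks of all diamonds in these copies, together with the images under $\phi$ of all checks from Step 1. The diamonds partition all but $s$ of the $k$-subsets of $[n]$, so there are $M$ of them. Thus $|\mathcal B|\le2M+\lceil s/k\rceil$.

*Step 3: The family is spreading.* Let $Y\subseteq[n]$ be closed under $\mathcal B$, with $|Y|\ge k$.

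Suppose first that $Y$ contains a member of $P$. Since $\phi$ is injective on each check, $\phi^{-1}(Y)$ is closed under the checks of Step 1. It contains a diamond edge or a spare edge. In the latter case, it contains a spare check, and hence the necklace edge $K$. By Lemma 11, $\phi^{-1}(Y)=Z$. As $\phi$ is surjective, $Y=[n]$.

Suppose instead that every $k$-subset of $Y$ is an edge of $G$. By Lemma 11, each copy of $Q_0$ or $Q_1$ that has an edge inside $Y$ lies entirely inside $Y$. These copies partition the complete $k$-graph on $Y$, whose profile is therefore a positive multiple of $\mathbf g$. If $Y$ has type $(a,b)$, then for some $\alpha>0$,

$$\binom ai\binom b{k-i}=\alpha\binom ki,\qquad i=0,\ldots,k.\tag{12}$$

Dividing the equation for $i+1$ by the equation for $i$ gives

$$a-i=b-k+i+1,\qquad i=0,\ldots,k-1.$$

Since $k\ge2$, this must hold for both $i=0$ and $i=1$, which is impossible.

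Hence $\mathcal B$ is spreading, and the upper bound in (9) follows from (1). ∎

For fixed $k$, Rödl's theorem [13] gives $T=(1+o(1))\frac1{k+1}\binom nk$. We obtain the following consequence.

**Corollary 14** *For fixed $k\ge2$, as $n\to\infty$,*

$$\frac{\rho(\mathcal C)}{T(n,d-1,d-2)}\longrightarrow1+\frac1{2k+1}.\tag{13}$$

*In particular, the term $40/(k+2)$ in Theorem 5 cannot be replaced by any function of $k$ that is $o(1/k)$.* □

## VI. CONCLUSION

The stopping redundancy of an MDS code is exactly the single-exclusion number. For each dimension $k\ge2$, the supremum over all lengths of $\rho(\mathcal C)/T-1$ lies between $1/(2k+1)$ and $40/(k+2)$. For all large lengths, $\rho(\mathcal C)$ is given by the formula (9).

We have not determined whether $\rho(\mathcal C)=T$ for every fixed $d\ge6$ and all large $n$. Theorem 6 shows only that the difference is $o(n^{d-3})$. We have also not tried to optimize the constant $40$, and our proof gives no practical estimate of $n_0(k)$.

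## APPENDIX
## PROOF OF LEMMA 13

Implied constants here may depend on $k$, $A$ and $\Delta$. Put $\theta=n^{1-1/k}$, so that $|Z|\le A\theta^k$. Call two points *close* if they lie in two faces, possibly equal, that have a point in common. Each point is close to $O(1)$ others, and each nonempty face is contained in $O(1)$ faces.

Begin by mapping some $n$ points of $Z$ bijectively onto $[n]$, preserving colors. This ensures surjectivity. The other points are mapped one at a time. For $S\subseteq[n]$ with $1\le|S|\le k$, let $\mu(S)$ be the number of faces that have been completely mapped and have image $S$. We maintain two conditions:

- distinct close points have distinct images;
- $\mu(S)\le\lceil\theta^{k-|S|}\rceil$ for every $S$ with $1\le|S|\le k$.

Both hold initially. Call $S$ *full* if equality holds in the second condition.

While these conditions hold, every $S$ with $0\le|S|\le k-1$ satisfies

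$$\sum_{x\notin S}\mu(S+x)=O(\theta^{k-|S|}).\tag{14}$$

For $S=\emptyset$, the sum is at most $|Z|$. For $S\ne\emptyset$, each face counted in the sum contains a face with image $S$, so the sum is $O(\mu(S))$. A full set $S+x$ contributes at least $\theta^{k-|S|-1}$ to (14). Hence $S+x$ is full for only $O(\theta)$ values of $x$.

Let $z$ be the next point to be mapped. Exclude as values of $\phi(z)$ the images of all points close to $z$. In addition, consider each completely mapped set $f$ with $0\le|f|\le k-1$ for which $f+z$ is a face, and exclude every $x$ for which $\phi(f)+x$ is full. There are $O(1)$ such sets $f$, so $O(\theta)=o(n)$ values are excluded altogether. A value $x$ of the required color therefore remains, and we set $\phi(z)=x$.

The points that share a face with $z$ are pairwise close. So the newly completed faces have distinct images. Each $\mu(S)$ thus increases by at most one, and only if $S$ was not full. Both conditions are preserved.

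When all points have been mapped, the first condition gives assertion 1 of the lemma. The second, with $|S|=k$, gives assertion 2. Equation (14), with $|S|=k-1$, gives assertion 3. ∎
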